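\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\alp{\alpha} \def\bet{\beta} \def\gam{\gamma} \def\del{\delta}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bN{\mathbb N} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\cF{\mathcal F} \def\cI{\mathcal I}

\begin{document}

\title[Van der Waerden's conjecture for cubics and quartics]
{An elementary proof of van der Waerden's conjecture for cubics and quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R32 (primary); 11C08, 11D45 (secondary)}
\keywords{Galois theory, invariants of quartics, second moment}

\begin{abstract}
Chow and Dietmann proved that the numbers of monic, irreducible, integer cubics and quartics of height at most $H$ without full Galois group are $O_\eps(H^{1.5+\eps})$ and $O(H^{2.91})$ respectively. We give a short, elementary proof of this theorem, with the sharper bounds $O(H(\log H)^3)$ and $O_\eps(H^{2.5+\eps})$. The main step is to count pairs of quartics that have the same invariants. This needs only the divisor bound, and it replaces the determinant method, the algebraic geometry and the computer algebra of the original argument.
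\end{abstract}

\maketitle

\section{Introduction}

For $n \ge 3$ and $H$ large, let $\cF_n(H)$ be the set of polynomials
\[
f(X) = X^n + a_1X^{n-1} + \cdots + a_n \in \bZ[X]
\]
such that $|a_i| \le H$ for all $i$. For most of them, the Galois group $G_f$ of the splitting field is the whole of $S_n$. The number of exceptions is
\[
E_n(H) = R_n(H) + N_n(H),
\]
where $R_n(H)$ counts the reducible $f \in \cF_n(H)$, and $N_n(H)$ counts the irreducible ones with $G_f \not\simeq S_n$.

\subsection{Van der Waerden's conjecture}

The quantity $R_n(H)$ has order $H^{n-1}$, and Chela \cite{Che1963} found its asymptotic behaviour. Van der Waerden \cite{vdW1936} predicted that $N_n(H) = o(H^{n-1})$. Lefton \cite{Lef1979} came within a factor of $H^\eps$ of this for cubics. The first cases to be settled are due to Chow and Dietmann \cite[Theorems 1.3--1.6]{CD2020}, who obtained
\begin{equation} \label{CD}
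N_3(H) \ll_\eps H^{\frac32+\eps}, \qquad N_4(H) \ll_\eps H^{\frac52 + \frac1{\sqrt6} + \eps},
\end{equation}
along with the resulting asymptotic formulas for $E_3(H)$ and $E_4(H)$. Our purpose is to prove their theorem more simply. In both degrees, the simpler argument also delivers a smaller exponent.

\begin{thm} \label{cubic}
We have $N_3(H) \ll H(\log H)^3$, and
\[
E_3(H) = 8\Bigl(\frac{\pi^2}6 + \frac14\Bigr)H^2 + O(H(\log H)^3).
\]
\end{thm}

\begin{thm} \label{quartic}
Let $\eps > 0$. Then $N_4(H) \ll_\eps H^{5/2+\eps}$, and
\[
E_4(H) = 16\Bigl(\zeta(3) + \frac16\Bigr)H^3 + O_\eps(H^{5/2+\eps}).
\]
\end{thm}

Much has happened since \cite{CD2020}. Bhargava \cite{Bha2025} showed that $E_n(H) \ll_n H^{n-1}$ for every $n$, and Ben-Porath \cite{Ben2026} describes and extends the recent work on $N_n(H)$ for $n \ge 5$. In degree three, Wang and Xiao proved that $N_3(H) \asymp H(\log H)^3$, correcting the power of the logarithm in an earlier paper of Xiao \cite{Xia2022}; see \cite[\S 1]{ACDHK2026}. In degree four, it is recorded in \cite[\S 1.1]{Ben2026} that estimates reported by Entin give $N_4(H) \asymp H^2(\log H)^2$. Our contribution is therefore the proof, and we claim no record. We know the results of Wang--Xiao and Entin only through these accounts, so the comparisons of method below are with \cite{CD2020} and \cite{Xia2022}.

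\subsection{Specific groups}

The cubics counted by $N_3(H)$ all have Galois group $A_3$. A quartic counted by $N_4(H)$ has Galois group $D_4$, $V_4$, $C_4$ or $A_4$, and we write $N_G$ for the number with group $G$. For the first three groups a crude estimate will do.

\begin{prop} \label{dihedral}
We have $N_{D_4} + N_{V_4} + N_{C_4} \ll H^{5/2}(\log H)^2$.
\end{prop}

\noindent Finer information about these groups is given in \cite[Theorems 1.7 and 1.8]{CD2020}, which we neither use nor reprove. The difficulty lies with the alternating group, which is the source of the second exponent in \eqref{CD}.

\begin{thm} \label{alternating}
We have $N_{A_4} \ll_\eps H^{5/2+\eps}$.
\end{thm}

\subsection{Sectors and pairs}

As in \cite{CD2020} and \cite{Xia2022}, we parametrise $A_3$ cubics by factorising in the Eisenstein integers. The idea of fixing the smaller of two factors, and then counting the larger one in a thin sector, is found in \cite[\S 4]{Xia2022}. Our simplification is to sort the cubics by the sizes of their roots, as is customary when counting by Mahler measure, and to work throughout with the Lagrange resolvent. One count of primitive lattice points then covers every range. It takes the place of the four concentration arguments and the root separation theorem used in \cite{CD2020}.

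For $A_4$ quartics we keep the opening move of \cite{CD2020}: the invariants $(I,J)$ take only $O(H^{2+\eps})$ values. Chow and Dietmann go on to bound the number of quartics above each individual value. For this they prove that a certain surface is absolutely irreducible, check by computer that it contains no lines, cover its integer points by curves using work of Heath-Brown and Salberger, and apply the Bombieri--Pila theorem to those curves.

We observe that a bound in mean square suffices, and is much easier to come by. Each quartic gives an integer point $(x,y)$ on the curve
\[
27y^2 = x^3 - 48Ix - 64J,
\]
by a classical syzygy whose diophantine use goes back to Mordell \cite[Chapter 25]{Mor1969}. If two quartics have the same invariants, then $x_1 - x_2$ divides $27(y_1+y_2)(y_1-y_2)$. Splitting $x_1 - x_2$ between the two factors turns this into a pair of linear congruences, whose solutions can be counted by hand. Alp\"oge and Ho \cite{AH2018} have used Mordell's correspondence in the opposite direction, to bound the second moment of the number of integral points on elliptic curves. We do not use their results or their method.

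\subsection*{Organisation}
We bound $N_3(H)$ in \S \ref{CubicCase}. Proposition \ref{dihedral} and Theorem \ref{alternating}, which together bound $N_4(H)$, are proved in \S \ref{D4} and \S \ref{A4}. Appendix \ref{Red} supplies the count of reducible polynomials that converts these bounds into the formulas for $E_3(H)$ and $E_4(H)$.

\subsection*{Notation and standard facts}
Implied constants may depend on $\eps$, a small positive number that need not be the same from line to line. We put $\omega = e^{2\pi i/3}$, and $\tau(m) \ll m^\eps$ is the number of divisors of $m \in \bN$. The ring $\bZ[\omega]$ has unique factorisation, and at most $6\tau(m)$ of its elements have norm $m$.

The \emph{Mahler measure} of a monic polynomial $f$ with roots $\alp_i$ is $M(f) = \prod_i \max\{1,|\alp_i|\}$. Landau's inequality \cite{Lan1905} states that $M(f)$ is at most the Euclidean norm of the coefficient vector, so
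\begin{equation} \label{Landau}
M(f) \le 3H \qquad (f \in \cF_3(H) \cup \cF_4(H)).
\end{equation}
Finally, we record two trivial estimates, uniform in $\xi \in \bR$ and $t \ll H$:
\begin{align}
\label{square} \#\{a \in \bZ: a^2 = \xi + O(H)\} &\ll \sqrt H, \\
\label{linear} \#\{a \in \bZ: a \ll H, \ at = \xi + O(H)\} &\ll \frac H{1+|t|}.
\end{align}

\section{The cubic case}
\label{CubicCase}

The goal of this section is the estimate $N_3(H) \ll H(\log H)^3$. Let
\[
f(X) = X^3 + aX^2 + bX + c \in \cF_3(H)
\]
have Galois group $A_3$. This group has odd order, so the roots are real. Label them so that $|\alp_1| \ge |\alp_2| \ge |\alp_3|$, and form the Lagrange resolvent
\begin{equation} \label{resolvent}
\mu = \alp_1 + \omega\alp_2 + \omega^2\alp_3 = (\alp_1 - \alp_3) + (\alp_2 - \alp_3)\omega \ne 0.
\end{equation}

\subsection{Parametrisation}

Call a non-zero element of $\bZ[\omega]$ \emph{primitive} if no rational prime divides it.

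\begin{lemma} \label{param}
There exist $k \in \bN$ and primitive $\bet, \gam \in \bZ[\omega]$ such that $\mu^3 = k^3 \gam^2 \overline\gam \bet^3$.
\end{lemma}

\begin{proof}
An automorphism that fixes $\omega$ permutes the roots cyclically, and so multiplies $\mu$ by a power of $\omega$. Hence the algebraic integer $\mu^3$ lies in $\bZ[\omega]$. Its norm is a cube, since $|\mu|^2 = a^2 - 3b$.

Consider the prime factorisation of $\mu^3$. A prime that is associate to its conjugate must occur with exponent divisible by $3$. If $\rho$ and $\overline\rho$ are non-associate primes, occurring with exponents $i$ and $j$, then $3 \mid i+j$. Thus $\rho^i \overline\rho^{\,j}$ is a cube times one of $1$, $\rho^2\overline\rho$ and $\overline\rho^{\,2}\rho$. A unit $\eta$ equals $\eta^2\overline\eta$. Multiplying, we find that $\mu^3 = \gam^2\overline\gam\bet^3$ for some $\bet,\gam \in \bZ[\omega]$. Removing the largest rational integer factors from $\bet$ and $\gam$ produces $k^3$.
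\end{proof}

\subsection{Scales}

For $i = 1,2,3$, let $T_i$ be the power of two for which
\[
T_i \le \max\{1,|\alp_i|\} < 2T_i.
\]
Then $T_1T_2T_3 \le 3H$, by \eqref{Landau}. We fix these scales, and put $T = 6T_1$ and $\theta = T_2/T_1$.

We have $|\mu| \le T$ and $|\sin(\arg\mu)| \le 8\theta$. Indeed, the latter is trivial if $T_1 \le 8T_2$, and otherwise follows from $|\alp_1| \ge T_1$ and $|\mu - \alp_1| \le 4T_2$. In terms of Lemma \ref{param}, these inequalities give
\begin{equation} \label{sector}
k|\bet\gam| \le T, \qquad \arg\gam + 3\arg\bet \in \pi\bZ + O(\theta).
\end{equation}

\subsection{Primitive points in a sector}

Distinct primitive elements of $\bZ[\omega]$ have distinct arguments, and if $z, z' \in \bZ[\omega]$ then $\mathrm{Im}(\overline z z') \in \frac{\sqrt3}2 \bZ$. The arguments of the primitive elements of modulus at most $L$ are therefore spaced $\gg L^{-2}$ apart. Consequently, a sector about the origin with radius $L$ and angle $O(\theta)$ contains $O(1 + L^2\theta)$ primitive elements.

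Choose $k \le T$. Next choose whichever of $\bet$ and $\gam$ has the smaller modulus, and call it $z$, so that $|z|^2 \le T/k$. By \eqref{sector}, the other lies in one of $O(1)$ sectors of radius $T/(k|z|)$ and angle $O(\theta)$. The number of possibilities for $\mu^3$, and hence for $\mu$, is thus at most a constant times
\[
\sum_{k \le T} \ \sum_{\substack{z \in \bZ[\omega] \\ 0 < |z|^2 \le T/k}} \Bigl(1 + \frac{T^2\theta}{k^2|z|^2}\Bigr)
\ll (T + T^2\theta)\log T \ll T_1T_2\log H.
\]

By \eqref{resolvent}, the value of $\mu$ determines the real numbers $\alp_1 - \alp_3$ and $\alp_2 - \alp_3$. The integer
\[
-a = (\alp_1 - \alp_3) + (\alp_2 - \alp_3) + 3\alp_3
\]
then has $O(T_3)$ possible values, and each of them determines $f$. There are $O((j+1)^2)$ choices of scales with $T_1T_2T_3 = 2^j$, so
\[
N_3(H) \ll \sum_{1 \le 2^j \le 3H} (j+1)^2 \, 2^j \log H \ll H(\log H)^3.
\]

\section{$D_4$, $V_4$ and $C_4$ quartics}
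\label{D4}

Here we prove Proposition \ref{dihedral}. Let
\begin{equation} \label{fdef}
f(X) = X^4 + aX^3 + bX^2 + cX + d \in \cF_4(H).
\end{equation}
If $f$ is irreducible with group $D_4$, $V_4$ or $C_4$, then $G_f$ preserves a partition of the roots into two pairs. Write
\[
f(X) = (X^2 - s_1X + p_1)(X^2 - s_2X + p_2)
\]
accordingly. The algebraic integer $t = p_1 + p_2$ is fixed by $G_f$, so $t \in \bZ$, and $|t| \le 6H$ by \eqref{Landau}. Comparing coefficients gives
\[
t^2 - 4d = (p_1 - p_2)^2, \quad a^2 - 4b + 4t = (s_1 - s_2)^2, \quad 2c - at = (p_1 - p_2)(s_1 - s_2).
\]
We thereby recover the identity
\begin{equation} \label{symmetry}
(t^2 - 4d)(a^2 - 4b + 4t) = (2c - at)^2
\end{equation}
of \cite[\S 3]{CD2020}. By \eqref{square}, each value of $t^2 - 4d$ comes from $O(\sqrt H)$ pairs $(t,d)$.

If $t^2 = 4d$ then $2c = at$, so $f$ is determined by $(t,a,b)$. This case contributes $O(H^{5/2})$.

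Now fix $(t,d)$ with $t^2 - 4d = \pm uv^2$, where $u,v \in \bN$ and $u$ is squarefree. By \eqref{symmetry}, the integer $2c - at \ll H(1+|t|)$ is a multiple of $uv$, so it takes $O(1 + H(1+|t|)/(uv))$ values. By \eqref{linear}, each value comes from $O(H/(1+|t|))$ pairs $(a,c)$, and then \eqref{symmetry} determines $b$. The contribution is at most a constant times
\[
\sum_{t,d \ll H} \frac H{1+|t|} + \sqrt H \sum_{1 \le u,v \ll H^2} \frac{H^2}{uv} \ll H^{5/2}(\log H)^2,
\]
which proves Proposition \ref{dihedral}.

\section{$A_4$ quartics}
\label{A4}

We turn to Theorem \ref{alternating}. The classical invariants of the quartic \eqref{fdef} are
\[
I = 12d - 3ac + b^2, \qquad J = 72bd + 9abc - 27c^2 - 27a^2d - 2b^3.
\]
They are unchanged when $X$ is translated, and the discriminant of $f$ is $(4I^3 - J^2)/27$; see for instance \cite{Cre1999}. Put
\[
x = 3a^2 - 8b, \qquad y = a^3 - 4ab + 8c.
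\]
These are also unchanged by translation, since $-x/8$ and $y/8$ are the coefficients of $X^2$ and $X$ in $f(X - a/4)$. It is therefore enough to check the syzygy
\begin{equation} \label{syzygy}
27y^2 = x^3 - 48Ix - 64J
\end{equation}
when $a = 0$, in which case both sides equal $1728c^2$.

\subsection{A second moment}

Let $P(I,J)$ be the number of pairs $(f_1,f_2) \in \cF_4(H)^2$ such that both quartics have invariants $(I,J)$, and $x_1 \ne x_2$. Here and below, a subscript $i$ marks a quantity attached to $f_i$.

\begin{prop} \label{pairs}
We have $\sum_{I,J} P(I,J) \ll H^{3+\eps}$.
\end{prop}

\noindent No condition is placed on the Galois groups or the discriminants. The exponent $3$ is best possible, as one sees by taking $d = 1$ and interchanging $a$ with $c$.

\begin{proof}[Deduction of Theorem \ref{alternating}]
Let $\cI$ be the set of values taken by $(I,J)$ on the $A_4$ quartics in $\cF_4(H)$. Such a quartic has discriminant $z^2$ for some $z \in \bN$, so $J + 3z\sqrt{-3} \in \bZ[\omega]$ has norm $4I^3 > 0$. Each $I \ll H^2$ thus allows $O(H^\eps)$ values of $J$, and $\#\cI \ll H^{2+\eps}$.

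Let $\nu = \nu(I,J)$ be the number of $f \in \cF_4(H)$ with invariants $(I,J)$. Only $O(\sqrt H)$ of these can share a value of $x$. Indeed, there are $O(\sqrt H)$ choices of $a$ by \eqref{square}, and at most two choices of $y$ by \eqref{syzygy}, after which $x,y,I$ determine $b,c,d$ in turn. Hence $\nu^2 \ll \nu\sqrt H + P(I,J)$, and so $\nu \ll \sqrt H + P(I,J)^{1/2}$. The Cauchy--Schwarz inequality now yields
\[
N_{A_4} \le \sum_{(I,J) \in \cI} \nu(I,J) \ll \sqrt H \, \#\cI + \Bigl(\#\cI \sum_{I,J} P(I,J)\Bigr)^{1/2} \ll H^{5/2+\eps}. \qedhere
\]
\end{proof}

The rest of the section is devoted to proving Proposition \ref{pairs}.

\subsection{Taking differences}

Given a pair $(f_1,f_2)$ counted by the proposition, put
\[
a_\pm = a_1 \pm a_2, \qquad c_\pm = c_1 \pm c_2, \qquad y_\pm = y_1 \pm y_2, \qquad B = b_1 - b_2, \qquad D = d_1 - d_2,
\]
and $w = x_1 - x_2$. Then
\begin{equation} \label{wdef}
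w = 3a_+a_- - 8B \ne 0.
\end{equation}
Subtracting one instance of \eqref{syzygy} from the other gives
\begin{equation} \label{chord}
27y_+y_- = w(x_1^2 + x_1x_2 + x_2^2 - 48I).
\end{equation}
With $u = \gcd(w,y_+)$, it follows that
\begin{equation} \label{split}
u \mid y_+, \qquad (w/u) \mid 27y_-.
\end{equation}

We call $(a_+,a_-,B,u)$ the \emph{type} of the pair, and $(b_2,c_+,c_-,D)$ its \emph{position}. Together they determine the pair: they give $a_i,b_i,c_i$ and hence $x_i,y_i$, then \eqref{chord} gives $I$, and $I$ gives $d_i$. For a fixed type, the equation $I_1 = I_2$ and the quantities $y_\pm$ are linear in the position. Explicitly,
\begin{align}
\label{Iequal} 24D &= 3(a_+c_- + a_-c_+) - 4Bb_2 - 2B^2, \\
\label{ypm} y_\pm &= 4(2c_\pm - a_\pm b_2) + (a_1^3 \pm a_2^3 - 4a_1B).
\end{align}

For each type that occurs, select one reference pair of that type. For an arbitrary pair, let $(\bet,\gam_+,\gam_-,\del)$ be its position minus the position of the reference pair of the same type. From \eqref{Iequal}, we obtain
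\begin{equation} \label{lin}
24\del = 3(a_+\gam_- + a_-\gam_+) - 4B\bet.
\end{equation}
By \eqref{ypm}, the values of $y_\pm$ for the two pairs differ by $4m_\pm$, where
\[
m_\pm = 2\gam_\pm - a_\pm\bet.
\]
Both pairs satisfy \eqref{split}, with the same $u$ and $w$. Therefore $u \mid 4m_+$ and $(w/u) \mid 108m_-$, whence
\begin{equation} \label{divides}
w \mid 432m_+m_-.
\end{equation}

A pair is determined by the divisor $u$ of $w$, together with the vector
\begin{equation} \label{vector}
(a_+,a_-,B,\bet,\gam_+,\gam_-,\del) \in (\bZ \cap [-4H,4H])^7.
\end{equation}
In view of the divisor bound, it now suffices to show that $O(H^{3+\eps})$ vectors \eqref{vector} satisfy \eqref{wdef}, \eqref{lin} and \eqref{divides}. What makes this possible is the identity
\begin{align} \notag
3m_+m_- &= 12\gam_+\gam_- - 6\bet(a_+\gam_- + a_-\gam_+) + 3a_+a_-\bet^2 \\
\label{key} &= w\bet^2 + 12(\gam_+\gam_- - 4\bet\del),
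\end{align}
in which the second step uses \eqref{wdef} and \eqref{lin}. The product $m_+m_-$ can have order $H^4$, yet $w$ and $\bet$ determine it to within $O(H^2)$.

\subsection{Points near a hyperbola}

\begin{lemma} \label{hyperbola}
Let $K \ge 2$ and $\xi,\eta,\lambda \in \bR$. Then $O(K\log K)$ points $(s,t) \in (\xi + \bZ) \times (\eta + \bZ)$ satisfy $|s|, |t|, |st - \lambda| \le K$.
\end{lemma}

\begin{proof}
Each $s$ allows $O(K/(1+|s|))$ values of $t$. Now sum over $s$.
\end{proof}

In particular, each value of $w$ arises from $O(H\log H)$ triples $(a_+,a_-,B)$. We count the vectors \eqref{vector} in two cases.

\medskip
\noindent\emph{Case 1: $m_+m_- \ne 0$.}
Choose $w$ and $\bet$, with $0 < |w| \ll H^2$ and $|\bet| \le 4H$. By \eqref{divides} and \eqref{key}, the integer $432m_+m_-$ is a multiple of $w$ lying in a given interval of length $O(H^2)$. It therefore takes $O(H^2/|w|)$ values, and the divisor bound leaves $O(H^{2+\eps}/|w|)$ possibilities for $(m_+,m_-)$. Fix one of them.

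The vector is now determined by $(a_+,a_-)$, since $w$ gives $B$, then $m_\pm$ gives $\gam_\pm$, and \eqref{lin} gives $\del$. If $\bet = 0$, we use the fact that $w$ allows $O(H\log H)$ choices of $(a_+,a_-)$. If $\bet \ne 0$, put
\[
s = a_+ + \frac{m_+}\bet = \frac{2\gam_+}\bet, \qquad t = a_- + \frac{m_-}\bet = \frac{2\gam_-}\bet.
\]
Then \eqref{key} reads
\[
st = \frac{3m_+m_- - w\bet^2}{3\bet^2} + \frac{16\del}\bet,
\]
where the first term on the right has already been fixed. Lemma \ref{hyperbola}, with $K = 64H/|\bet|$, shows that there are $O(H\log H/|\bet|)$ choices of $(a_+,a_-)$. Case 1 thus contributes at most a constant times
\[
\sum_{0 < |w| \ll H^2} \frac{H^{2+\eps}}{|w|} \sum_{|\bet| \le 4H} \frac{H\log H}{1+|\bet|} \ll H^{3+2\eps}.
\]

\medskip
\noindent\emph{Case 2: $m_+m_- = 0$.}
Our conditions are symmetric in the two subscripts, so we may suppose that $m_+ = 0$. Then $2\gam_+ = a_+\bet$, and \eqref{lin} becomes
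\[
w\bet = 48\del - 6a_+\gam_-.
\]
Choose $(a_+,a_-,B)$. The right-hand side is $O(H(1+|a_+|))$, so $\bet$ takes $O(1 + H(1+|a_+|)/|w|)$ values. By \eqref{linear}, each allows $O(H/(1+|a_+|))$ values of $\gam_-$, and then $\gam_+$ and $\del$ are determined. Case 2 thus contributes at most a constant times
\[
\sum_{\substack{a_+,a_-,B \ll H \\ w \ne 0}} \Bigl(\frac H{1+|a_+|} + \frac{H^2}{|w|}\Bigr)
\ll H^3\log H + H\log H \sum_{0 < |w| \ll H^2} \frac{H^2}{|w|} \ll H^3(\log H)^2.
\]

\medskip
Proposition \ref{pairs} follows, and with it Theorem \ref{alternating}. Adding the estimate in Proposition \ref{dihedral}, we arrive at $N_4(H) \ll H^{5/2+\eps}$.

\appendix

\section{Reducible cubics and quartics}
\label{Red}

For completeness, we derive Chela's formula \cite{Che1963} for $n \in \{3,4\}$, with the error term noted in \cite[Appendix B]{CD2020}. The plan is theirs. Let $S(k)$ be the number of $f \in \cF_n(H)$ vanishing at $k \in \bZ$, so that $S(k) = 0$ for $|k| > H+1$.

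The sum $\sum_k S(k)$ counts every reducible $f$ exactly once, except possibly for products of three linear factors when $n = 3$, and products of two quadratic factors when $n = 4$. These are counted at most four times. There are $O(Y^j)$ monic integer polynomials of degree $j$ and Mahler measure at most $Y$, and the Mahler measure is multiplicative. Sorting the factors dyadically by measure and using \eqref{Landau}, we see that there are $O(H(\log H)^2)$ such products if $n = 3$, and $O(H^2\log H)$ if $n = 4$. Hence
\[
R_n(H) = \sum_k S(k) + O(H^{n-2}(\log H)^2).
\]

Counting lattice points in polytopes gives
\[
S(0) = (2H)^{n-1} + O(H^{n-2}), \qquad S(\pm1) = \kappa_nH^{n-1} + O(H^{n-2}),
\]
where $\kappa_n$ is the volume of $\{\mathbf z \in [-1,1]^{n-1}: |z_1 + \cdots + z_{n-1}| \le 1\}$. This region is a square or cube with two corners cut off, so $\kappa_3 = 4 - 1 = 3$ and $\kappa_4 = 8 - \frac83 = \frac{16}3$.

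For $2 \le |k| \le H+1$, write $f(X) = (X-k)(X^{n-1} + g_{n-2}X^{n-2} + \cdots + g_0)$, and put $g_{-1} = 0$. The conditions on the integers $g_i$ are
\[
|g_{i-1} - kg_i| \le H \quad (0 \le i \le n-2), \qquad |g_{n-2} - k| \le H.
\]
The first group allows $2H/|k| + O(1)$ values for each of $g_0, \ldots, g_{n-2}$ in turn, and forces
\[
|g_{n-2}| \le H(|k|^{-1} + |k|^{-2} + |k|^{-3}) \le \frac{7H}{4|k|}.
\]
As $H$ is large, the last condition is then automatic if $|k| \le H/2$, while $S(k) \ll 1$ if $|k| > H/2$. In either event $S(k) = (2H/|k|)^{n-1} + O((H/|k|)^{n-2})$. Summing over $k$, we obtain
\[
R_n(H) = \bigl(2^n(\zeta(n-1) - 1) + 2^{n-1} + 2\kappa_n\bigr)H^{n-1} + O(H^{n-2}(\log H)^2).
\]
The leading constant is $8(\frac{\pi^2}6 + \frac14)$ for $n = 3$, and $16(\zeta(3) + \frac16)$ for $n = 4$. Since $E_n(H) = R_n(H) + N_n(H)$, the proofs of Theorems \ref{cubic} and \ref{quartic} are complete.

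\begin{thebibliography}{99}

\bibitem{AH2018}
L. Alp\"oge and W. Ho, \emph{The second moment of the number of integral points on elliptic curves is bounded}, arXiv:1807.03761.

\bibitem{ACDHK2026}
T. C. Anderson, S. Chow, R. Dietmann, D. Hokken and P. Koymans, \emph{Counting $D_4$ quartic polynomials}, arXiv:2612.11480.

\bibitem{Ben2026}
O. Ben-Porath, \emph{Enumerative Galois theory via uniform Bombieri--Lang}, arXiv:2612.46628.

\bibitem{Bha2025}
M. Bhargava, \emph{Galois groups of random integer polynomials and van der Waerden's Conjecture}, Ann. of Math. (2) \textbf{201} (2025); arXiv:2111.06507.

\bibitem{Che1963}
R. Chela, \emph{Reducible polynomials}, J. London Math. Soc. \textbf{38} (1963), 183--188.

\bibitem{CD2020}
S. Chow and R. Dietmann, \emph{Enumerative Galois theory for cubics and quartics}, Adv. Math. \textbf{372} (2020), 107282; arXiv:1807.05820.

\bibitem{Cre1999}
J. E. Cremona, \emph{Reduction of binary cubic and quartic forms}, LMS J. Comput. Math. \textbf{2} (1999).

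\bibitem{Lan1905}
E. Landau, \emph{Sur quelques th\'eor\`emes de M. Petrovitch relatifs aux z\'eros des fonctions analytiques}, Bull. Soc. Math. France \textbf{33} (1905), 251--261.

\bibitem{Lef1979}
P. Lefton, \emph{On the Galois groups of cubics and trinomials}, Acta Arith. \textbf{35} (1979), 239--246.

\bibitem{Mor1969}
L. J. Mordell, \emph{Diophantine equations}, Academic Press, London--New York, 1969.

\bibitem{vdW1936}
B. L. van der Waerden, \emph{Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt}, Monatsh. Math. Phys. \textbf{43} (1936), 133--147.

\bibitem{Xia2022}
S. Y. Xiao, \emph{On monic abelian cubics}, Compos. Math. \textbf{158} (2022); arXiv:1906.08625.

\end{thebibliography}

\end{document}
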